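# Asylum Assignment with Flexible Quotas: When Stability and Strategy-Proofness Are Compatible

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much flexibility in quotas and capacities a stable and strategy-proof mechanism needs when applicants impose different burdens. Member states may face several nested constraints, each measuring burden in its own way and each flexible by a given factor. If one additive weighting of applicants approximates every measure within its factor, a deterministic, exactly strategy-proof mechanism is stable up to an additive error independent of the number of applicants. Otherwise every strategy-proof mechanism, even a random one, needs an error linear in that number. In the asylum model of Caspari and Khanna, quotas flexible by a factor $\alpha$ and capacities flexible by a factor $\beta$ suffice if and only if $\alpha\beta$ is at least the ratio of the largest to the smallest burden-size. For resettlement under multidimensional knapsack constraints, we obtain an exact formula for the best attainable guarantee on capacity use.

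**JEL Classification:** C78, D47, D82

**Keywords:** Matching Theory, Market Design, Strategy-Proofness, Flexible Quotas, Asylum Assignment

## 1 Introduction

An asylum application makes two demands on the responsible member state. It occupies a case officer, and it counts toward the state's share of the common burden. A family and a single adult weigh the same on the first count and differently on the second. Caspari and Khanna (2025) build both demands into a model of centralized assignment. They give a stable and strategy-proof mechanism for equal burden-sizes and show that none need exist otherwise. They leave open whether flexible quotas or capacity overflows remove the obstacle. This paper determines exactly how much flexibility does so.

### 1.1 An Asylum System with Flexible Quotas

Their counterexamples turn on three applicants, so one might hope that a few additional places would settle the matter. They do not. Let $\sigma$ be the ratio of the largest to the smallest burden-size. Suppose the clearinghouse may raise quotas by a factor of up to $\alpha$ and bureaucratic capacities by a factor of up to $\beta$, after seeing all reports. Up to a bounded additive term, stability and strategy-proofness are compatible if and only if
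$$\alpha\beta\ge\sigma .$$

With rigid capacities, therefore, no mechanism has a better worst-case factor than one that ignores family size. If instead a family uses bureaucratic capacity in proportion to its burden-size, the additive term alone suffices. In large markets, the conflict comes from constraints that disagree about the relative sizes of applicants.

### 1.2 Summary of Model and Analysis

These statements follow from a general characterization, Theorem 1. It covers head counts, budgets, staffing ratios, state-specific burdens and nonlinear costs, imposed on a whole member state or on nested sets of wait times. A stable and strategy-proof mechanism with bounded error exists in all markets exactly when these measures admit *common weights*.

For sufficiency, we consider all cutoff vectors whose rejections are justified and whose total overflow across the market is small. The mechanism uses their coordinatewise minimum. For necessity, a separation argument turns the absence of common weights into a chain of member states in which a small group displaces a much larger one. We then show that no strategy-proof mechanism can accommodate such a chain. Theorems 2 and 3 apply the characterization to asylum assignment and to resettlement.

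### 1.3 Related Literature

Small changes in capacities restore the existence of stable allocations under many complementarities (Dean, Goemans and Immorlica 2006; Nguyen and Vohra 2018; Nguyen, Nguyen and Teytelboym 2021). These results do not provide exact strategy-proofness. Theorem 1 shows that requiring it can turn a bounded change into a linear one, and identifies when it does.

The closest positive result is due to Kawase and Iwasaki (2017). For budget constraints and a coalitional notion of stability, they obtain strategy-proofness by counting heads, at the cost of a factor equal to the ratio of the largest to the smallest wage. They obtain an additive bound in two special cases, and note the difficulty of combining budgets with quotas. Delacrétaz, Kominers and Teytelboym (2023) introduce multidimensional knapsack constraints for resettlement and obtain strategy-proofness through additional rejections. Theorem 3 finds the unavoidable waste when justified envy is ruled out.

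For exact constraints or fixed choice rules, the boundary of strategy-proofness is studied by Hatfield and Milgrom (2005), Hatfield, Kominers and Westkamp (2021), Kamada and Kojima (2024), and Ehlers and Yenmez (2026). Their conditions involve the number of accepted applicants. Once limits can move, any common weight can take the place of that number.

Several ingredients are borrowed. Cutoffs and their lattice structure are used as in Azevedo and Leshno (2016) and Kamada and Kojima (2024). Weighted forms of the law of aggregate demand appear in Fleiner (2003), and nested quotas in Biró et al. (2010) and Kamada and Kojima (2018). Our separation argument resembles the trading characterization of weighted voting by Taylor and Zwicker (1992). The two rounds of misreports in Proposition 2 extend the two-step pattern of Example 6 in Caspari and Khanna (2025).

## 2 Model and Definitions

Fix a finite set $T$ of **types**, such as family compositions. A **market** consists of

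1. a set $A$ of $n$ asylum seekers, each with a type in $T$,
2. a finite set $M$ of member states,
3. a finite set $W$ of wait times,
4. a strict priority order $\pi_m$ over $A$ for each $m\in M$, and
5. a finite list of constraints, described below.

An **option** is a pair $(m,w)\in M\times W$. Each asylum seeker $a$ reports a strict ranking $P_a$ of the options and of $\varnothing$, which stands for remaining unassigned. Her **list** consists of the options she ranks above $\varnothing$. An **allocation** $Y$ gives each $a$ an outcome $Y_a\in(M\times W)\cup\{\varnothing\}$.

A **burden measure** is a continuous, nondecreasing function $f:\mathbb R_+^T\to\mathbb R_+$ that is homogeneous of degree one and positive away from the origin. For a group $G\subseteq A$, we write $f(G)$ for its value at the vector counting the members of $G$ by type. Let $\bar f$ be the largest value of $f$ at a unit vector, that is, the largest burden of one applicant.

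A **constraint** $j$ specifies a member state $m_j$, a nonempty **scope** $W_j\subseteq W$, a burden measure $f_j$, a **limit** $\kappa_j\ge0$ and a **tolerance** $\alpha_j\ge1$. It **covers** the options $(m_j,w)$ with $w\in W_j$. Let $Y(j)$ be the set of asylum seekers assigned to these options. A market is **nested** if any two scopes at the same member state are disjoint or ordered by inclusion.

An allocation $Y$ is **stable with slack** $C\ge0$ if it has three properties.

- **Individual rationality.** Nobody prefers $\varnothing$ to her outcome.
- **Feasibility.** $f_j(Y(j))\le\kappa_j$ for every constraint $j$.
- **Justified refusals.** If $(m,w)\mathrel{P_a}Y_a$, there is a constraint $j$ covering $(m,w)$ such that everyone in $Y(j)$ has higher priority than $a$ at $m$, and
$$f_j(Y(j))\ \ge\ \kappa_j/\alpha_j-C\bar f_j .$$

Limits are never exceeded, and there is no justified envy: nobody prefers an option held by someone of lower priority. Tolerance and slack only determine how full a constraint must be before it can support a refusal. With head counts, integer limits, tolerance one and slack zero, this is ordinary stability. Section 5 treats limits that move upward instead.

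A **mechanism** $\varphi$ for a market maps each preference profile to an allocation.

- It is **stable with slack** $C$ if all its outcomes are.
- It is **strategy-proof** if no $a$ ever prefers $\varphi_a(\hat P_a,P_{-a})$ to $\varphi_a(P)$ according to $P_a$.

For a random mechanism, we require every realization to be stable and the truthful lottery to first-order stochastically dominate the lottery from any misreport.

## 3 Common Weights

A **regime** $\mathcal F$ is a nonempty set of pairs $(f,\alpha)$. It lists the burden measures that member states may use and the tolerance attached to each. A market is **under** $\mathcal F$ if $(f_j,\alpha_j)\in\mathcal F$ for all $j$.

For weights $\omega\in\mathbb R_{++}^T$, define
$$h(f,\omega)=\max_{z\ne0}\frac{f(z)}{\omega\cdot z},\qquad l(f,\omega)=\min_{z\ne0}\frac{f(z)}{\omega\cdot z}.$$
The regime **admits common weights** if there is one $\omega$ such that
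$$\frac{h(f,\omega)}{l(f,\omega)}\le\alpha\qquad\text{for all }(f,\alpha)\in\mathcal F .$$

**Theorem 1.** *Let $\mathcal F$ be a regime.*

*(i) If $\mathcal F$ admits common weights, every nested market under $\mathcal F$ has a deterministic strategy-proof mechanism that is stable with slack $8|M|^2|W|^2$.*

*(ii) Otherwise, there are $\varepsilon>0$ and markets under $\mathcal F$ with arbitrarily large $n$ in which no strategy-proof mechanism, deterministic or random, is stable with slack $\varepsilon n$. These markets have a fixed number of member states, one wait time, and one constraint per member state.*

The necessary slack is thus either bounded or linear. When all tolerances equal one, it is bounded exactly when all burden measures are linear and proportional to one another.

## 4 A Stable and Strategy-Proof Mechanism

### 4.1 Regimes with Common Weights

Fix a nested market and weights $\omega$. Each asylum seeker has the weight of her type, and $\bar\omega=\max_t\omega_t$.

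At each member state, the distinct sets among $W$, the scopes and the singletons form a tree under inclusion. Its root is $W$ and its leaves are the options. Let $N<2|M||W|$ be the total number of nodes in these trees, and let $v^+$ be the parent of $v$. For now, give each node an arbitrary **target** $k_v\in[0,\infty]$.

The **score** of $a$ at $m$ is the number of asylum seekers below her in $\pi_m$. A **cutoff vector** $e$ gives each node a value $e_v\in\{0,\dots,n\}$ with $e_v\ge e_{v^+}$. For a root we set $e_{v^+}=0$. Node $v$ **binds** if $e_v>e_{v^+}$. An option $o$ is **available** to $a$ if her score at its member state is at least $e_o$. Each asylum seeker chooses her favorite among $\varnothing$ and her available options.

The **load** $L_v(e)$ is the total weight of those choosing a leaf in the subtree of $v$. We also need a count that discards overflow on its way up the tree:
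$$\lambda_v=\begin{cases}L_v&\text{if $v$ is a leaf},\\ \sum_{u:\,u^+=v}\tau_u&\text{otherwise},\end{cases}\qquad\quad\tau_v=\min\{\lambda_v,k_v\}.$$
The **total overflow** is $E(e)=\sum_v(\lambda_v(e)-\tau_v(e))$.

- A cutoff vector $e$ is **justified** if $\lambda_v(e)\ge k_v$ at every binding node.
- It is **balanced** if it is justified and $E(e)\le N\bar\omega$.

**Lowest balanced cutoff mechanism.**

*Step 1.* For each node $v$, let $c_v$ be the smallest value of $e_v$ among all balanced vectors $e$.

*Step 2.* Give each asylum seeker her choice at $c$.

The cutoff vector $c$ need not itself be balanced. The bound is placed on total overflow because an applicant who moves between options can change where overflow occurs, but adds no weight to the market.

**Proposition 1.** *Let $\Delta=N^2\bar\omega$.*

*(i) The mechanism is well defined and, given the weights and targets, runs in polynomial time.*

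*(ii) It is strategy-proof.*

*(iii) Every node satisfies $L_v(c)\le k_v+\Delta$. If $v$ binds at $c$, then $L_v(c)\ge k_v-\Delta$.*

Theorem 1(i) follows by expressing each limit in units of the common weight and subtracting $\Delta$. Both proofs are in the Appendix.

### 4.2 Regimes without Common Weights

An **amplifier** for slack $C$ is a market with a fixed preference profile and two disjoint, nonempty groups, the **inputs** $I$ and the **outputs** $O$, such that:

- when $I$ is removed, every allocation that is stable with slack $C$ assigns all of $O$;
- when $I$ is present, every such allocation assigns none of $O$.

**Proposition 2.** *Take an amplifier for slack $C$. Suppose there are a partition $O=O_1\cup O_2$, a pair $(f,\alpha)$ and limits $\kappa_x,\kappa_y$ with*
$$f(I)<\kappa_x/\alpha-C\bar f,\qquad f(O_1)>\kappa_x,\qquad 0<\kappa_y/\alpha-C\bar f,\qquad f(O_2)>\kappa_y. \tag{1}$$
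*Add two member states $x$ and $y$, each with one constraint on all its wait times, using $(f,\alpha)$ and these limits. Add a group $J$ with the same types as $O_1$. For suitable priorities, the enlarged market has no strategy-proof mechanism, deterministic or random, that is stable with slack $C$.*

The next lemma supplies the parts of an amplifier. It gives groups $u_i$ that fit comfortably into their member states, yet together contain enough applicants to overfill all of these states, with some left over. Write $\mathbf 1$ for the all-ones vector.

**Lemma 1.** *If $\mathcal F$ does not admit common weights, there are finitely many pairs $(f_i,\alpha_i)\in\mathcal F$, limits $\kappa_i>0$ and vectors $u_i,u_i'\in\mathbb Z_+^T$ such that*
$$f_i(u_i)<\kappa_i/\alpha_i,\qquad f_i(u_i')>\kappa_i,\qquad \sum_iu_i\ \ge\ \sum_iu_i'+\mathbf 1. \tag{2}$$

Both results are proved in the Appendix. The following construction completes the proof of Theorem 1(ii).

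**Example 1 (A displacement chain).** Fix an even number $R$. For each round $\rho=1,\dots,R$ and each $i$, create a member state $(\rho,i)$ with one wait time and a constraint with measure $f_i$, tolerance $\alpha_i$ and limit $\kappa_i$. Only two groups list this state:

- its *residents*, who have type vector $u_i$ and rank it first;
- its *challengers*, who have type vector $u_i'$ and priority over the residents.

The challengers of round 1 are the inputs, and each lists only the state she challenges. The challengers of round $\rho+1$ are disjoint groups of residents of round $\rho$, and each ranks the state she challenges second. By (2), every round has enough residents for this, with one of each type to spare. Designate one spare resident of each type in each round as an output. Outputs list only their own state.

Suppose the inputs are removed. If the challengers of a round are absent or hold their first choices, only residents can hold that round's states. The first inequality in (2) then rules out any refusal. By induction on rounds, every resident gets her first choice.

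Suppose the inputs are present. If no challenger of a round holds a better option, the second inequality in (2) forces each state of that round to refuse a challenger. It can then admit no resident. By induction, no resident gets her first choice. We therefore have an amplifier for slack zero.

Pick any $(f,\alpha)\in\mathcal F$ and $\kappa_x=\kappa_y>\alpha f(I)$. The inputs do not depend on $R$, while the outputs have type vector $R\mathbf 1$. For large $R$, splitting the outputs into two equal halves gives (1) with $C=0$.

Finally, replace each asylum seeker by $K$ copies and multiply all limits by $K$. There are finitely many strict inequalities in (1) and (2), and their margins grow in proportion to $K$. The same arguments therefore hold with slack $\varepsilon'K$ for some fixed $\varepsilon'>0$. The enlarged market has $n$ proportional to $K$, so Proposition 2 gives Theorem 1(ii). ∎

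## 5 Asylum Assignment and Resettlement

### 5.1 Quotas and Bureaucratic Capacities

In Caspari and Khanna (2025), a type is a positive integer burden-size. Let $\underline s$ and $\bar s$ be the smallest and largest sizes, and let $\sigma=\bar s/\underline s$. Member state $m$ has a quota $q_m$ on total burden and a capacity $r_m^w$ on the number of applications with wait time $w$. Every option is acceptable. Quotas sum to at least the total burden, and $\sum_wr_m^w\ge\max\{q_m,n\}$ for all $m$.

Their choice rule $\hat C_m$ goes through applicants in priority order. It gives each the shortest wait time that she has offered and that still has capacity, if there is one. It stops once the accepted burden reaches the quota. An allocation is **stable for** $(q,r)$ if each $\hat C_m$ retains the contracts assigned to $m$, and rejects any one additional contract that its applicant prefers to her assignment.

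Call a mechanism **$(\alpha,\beta,C)$-stable** if each of its outcomes is stable for some $(\tilde q,\tilde r)$, which may depend on the reports, with
$$q_m\le\tilde q_m\le\alpha(q_m+C\bar s),\qquad r_m^w\le\tilde r_m^w\le\beta(r_m^w+C).$$

**Theorem 2.** *Let $\alpha,\beta\ge1$.*

*(i) If $\alpha\beta\ge\sigma$, every instance has a strategy-proof, $(\alpha,\beta,8|M|^2|W|^2)$-stable mechanism that assigns every asylum seeker.*

*(ii) If $\alpha\beta<\sigma$, there are $\varepsilon>0$ and arbitrarily large instances, with four member states and two wait times, in which no strategy-proof mechanism is $(\alpha,\beta,\varepsilon n)$-stable. This holds for random mechanisms, and even if everyone prefers shorter waits at each member state.*

The case $\beta=1$, $\alpha=\sigma$ is already attained by Caspari and Khanna's cumulative offer mechanism, run with unit sizes and quotas $\lceil q_m/\underline s\rceil$. Part (ii) shows that its factor is optimal.

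### 5.2 Multidimensional Knapsack Constraints

Suppose a family of type $t$ needs $b_{td}>0$ units of each service $d$, and each locality has a limit on each service. Give all services the same tolerance $\alpha$. A locality may then refuse a family only when, up to the slack, it uses at least a share $1/\alpha$ of some service. Let
$$g(t,t')=\max_d\frac{b_{td}}{b_{t'd}},$$
the largest rate at which families of type $t$ can displace families of type $t'$.

**Theorem 3.** *This regime admits common weights if and only if*
$$\alpha\ \ge\ \alpha^*=\max_{t_1,\dots,t_p}\big(g(t_1,t_2)\,g(t_2,t_3)\cdots g(t_p,t_1)\big)^{1/p},$$
*where the maximum is over all $p\ge1$ and all sequences of distinct types. Hence $1/\alpha^*$ is the largest share that a feasible, individually rational, strategy-proof mechanism without justified envy can guarantee with sublinear slack. It is attained with slack independent of $n$.*

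For example, suppose localities limit both dwellings and persons, and families have one to four members. Then $\alpha^*=2$, attained by weighting each family by the square root of its size. Counting families, or counting persons, requires $\alpha=4$.

## 6 Discussion

**Nested Scopes.** Theorem 1(i) fails without nestedness, even for head counts with tolerance one. Let $C$ be a positive integer and $k=4C+7$. Give one member state three wait times and two constraints, with scopes $\{1,2\}$ and $\{2,3\}$ and limit $k$ each. There are $k+1$ inputs, who have top priority and list only wait time 2. Two groups of $k-1$ residents list only wait time 1 and only wait time 3, respectively.

Without the inputs, at most $k-1$ places of either constraint can be used. Keep only $k-C-1$ residents in each group, so that no refusal can be justified and all are assigned. With the inputs, some input is refused, so at least $k-C$ inputs are assigned. By feasibility and the absence of justified envy, only the top $C$ residents of either group can then be assigned. The remaining $2(k-2C-1)$ residents are outputs of an amplifier.

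This argument holds for every larger $k$ as well. For $k=6C+7$, the outputs split into groups of sizes $k+C+3$ and $C+2$, which satisfy (1) with $\kappa_x=k+C+2$ and $\kappa_y=C+1$. Since $n=O(C)$, linear slack is necessary.

**Existence and Incentives.** For linear measures, the markets of Theorem 1(ii) always have allocations that are stable with tolerance one and slack one. Deferred acceptance finds one if each member state holds the longest feasible initial segment, in priority order, of all who have applied to it (Kamada and Kojima 2024). The linear loss is due to incentives alone.

**Scope of the Results.** The multiplicative thresholds are exact, but the additive constant has not been optimized. The lower bounds concern the worst market under a regime, and particular priority structures may allow more. They also use the absence of justified envy. They do not cover the weaker interference-freeness of Delacrétaz, Kominers and Teytelboym (2023).

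## 7 Conclusion

Flexible quotas reconcile stability and strategy-proofness exactly when all constraints agree, within their tolerances, on the relative weights of applicants. A clearinghouse that counts persons for burden-sharing and files for processing must accept a combined factor of $\sigma$, which it can divide between quotas and capacities as it wishes. One that uses the same unit for both can accommodate families with an error that does not grow with the number of applications.

## A Mathematical Appendix and Proofs

We use three facts about the quantities in Section 4.1. First, $\lambda_v$ and $\tau_v$ are nondecreasing in the leaf loads, and reducing one leaf load reduces each by at most the same amount. Second, raising cutoffs cannot increase the total weight assigned. Third, the definition of $E$ telescopes to
$$E(e)=\sum_{v\text{ root}}\big(L_v(e)-\tau_v(e)\big). \tag{3}$$

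### Lemmas 2 and 3

**Lemma 2.** *Let $e$ and $g$ be cutoff vectors with $g\ge e$.*

*(i) If $g_v=e_v$, and $\lambda_u(g)\ge k_u$ at every node $u$ strictly below $v$ that binds at $g$, then $\lambda_v(g)\ge\lambda_v(e)$.*

*(ii) If $g$ is justified, then $\tau_v(g)\ge\tau_v(e)$ at every root $v$.*

*(iii) The coordinatewise maximum of any two justified vectors is justified.*

*All three statements remain true if a fixed nonnegative amount is added to the load of one leaf at every cutoff vector.*

*Proof.* (i) We use induction from the leaves. If $v$ is a leaf, anyone choosing it at $e$ still chooses it at $g$. Otherwise, consider a child $u$. If $g_u=e_u$, then $\tau_u(g)\ge\tau_u(e)$ by induction. If not, then $g_u>e_u\ge e_v=g_v$, so $u$ binds at $g$ and $\tau_u(g)=k_u\ge\tau_u(e)$. Sum over the children.

(ii) If $g_v=e_v$, apply (i). Otherwise $v$ binds at $g$, so $\tau_v(g)=k_v$.

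(iii) Let $g$ be the maximum of justified vectors $d$ and $e$. It is a cutoff vector. We check its binding nodes from the leaves upward. Suppose $v$ binds at $g$ and, without loss of generality, $g_v=e_v$. Then $e_v>g_{v^+}\ge e_{v^+}$, so $v$ binds at $e$. By (i), $\lambda_v(g)\ge\lambda_v(e)\ge k_v$.

Adding a constant to a leaf load affects none of these steps. ∎

To **raise** $e$ at $v$ means to add one to $e_u$ for every $u$ in the subtree of $v$ with $e_u=e_v$.

**Lemma 3.** *If $e$ is justified and $\lambda_v(e)\ge k_v+\bar\omega$, then raising $e$ at $v$ gives a justified vector $e'$.*

*Proof.* Someone chooses a leaf in the subtree of $v$, so $e_v<n$ and $e'$ is a cutoff vector. Only the asylum seeker with score $e_v$ at this member state can change her choice. Thus at most one leaf load falls. It falls by at most $\bar\omega$, and its cutoff is among those raised.

It follows that $\lambda_v(e')\ge k_v$ and that $\tau_v$ is unchanged. Hence $\lambda_u$ does not fall at any node outside the subtree of $v$, and no such node starts to bind.

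A node $u$ strictly below $v$ that binds at $e'$ has $e'_u>e_v+1$. It was therefore binding at $e$, and no cutoff in its subtree was raised. So $\lambda_u$ does not fall. ∎

### Proposition 1(i)

*Proof.* The zero vector is justified, so by Lemma 2(iii) there is a greatest justified vector. By Lemma 3, its overflow at each node is less than $\bar\omega$. It is therefore balanced, and $c$ is well defined.

Likewise, for each node $v$ and $\gamma\in\{0,\dots,n\}$, there is a greatest justified vector $d$ with $d_v\le\gamma$. By (3) and Lemma 2(ii), any justified vector above a balanced one is balanced. Thus $c_v\le\gamma$ if and only if $d$ is balanced, and it suffices to compute $d$.

Start from the greatest cutoff vector $e$ with $e_v\le\gamma$. While some binding node $u$ has $\lambda_u(e)<k_u$, take one with no other such node below it, and reduce $e_u$ by one.

This preserves $e\ge d$. Indeed, if $e_u=d_u$ before the reduction, then $u$ binds at $d$, and Lemma 2(i) gives $\lambda_u(e)\ge\lambda_u(d)\ge k_u$, a contradiction. After at most $Nn$ reductions, the process ends at a justified vector, which must be $d$. ∎

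### Proposition 1(ii)

*Proof.* Since $\varnothing$ can always be chosen, suppose that $a$ obtains an option $o$ at $\hat P=(\hat P_a,P_{-a})$. Let $\gamma=c_o(\hat P)$. We show that $c_o(P)\le\gamma$, so that $o$ is available to $a$ when she is truthful.

Choose $e$ balanced at $\hat P$ with $e_o=\gamma$. Since $e\ge c(\hat P)$, she chooses $o$ at $e$ under $\hat P_a$. Let $d$ be the greatest vector justified at $P$ with $d_o\le\gamma$. It suffices to prove that $d$ is balanced at $P$. Below, quantities with hats refer to $\hat P$ and all others to $P$.

If $\lambda_v(d)<k_v+\bar\omega$ for every $v$, we are done. Otherwise, take $v$ with $\lambda_v(d)\ge k_v+\bar\omega$. By Lemma 3 and maximality, raising $d$ at $v$ must violate $d_o\le\gamma$. So $o$ is in the subtree of $v$, and $d$ equals $\gamma$ along the path from $o$ to $v$. Let $g$ be the coordinatewise maximum of $d$ and $e$. Since $e\le\gamma$ on that path, $g$ also equals $\gamma$ there.

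Add the weight of $a$ to the load of $o$ at every cutoff vector, and mark the resulting quantities with a star. Starred leaf loads are at least the leaf loads under $P$. At $e$, they are also at least the leaf loads under $\hat P$. Hence $d$ and $e$ are both justified for the starred loads, and by Lemma 2(iii) so is $g$. Lemma 2(i) gives
$$\lambda_v^*(g)\ge\lambda_v^*(d)\ge k_v+\bar\omega .$$

Now remove the added weight. We still have $\lambda_v(g)\ge k_v$, so $\tau_v(g)$ does not change. The removal therefore affects $\lambda$ only on the path from $o$ to $v$, and no node of that path other than $v$ binds at $g$. Thus $g$ is justified at $P$. Since $g_o=\gamma$, maximality gives $g=d$, and so $d\ge e$.

The removal also leaves $\tau$ unchanged at every root $u$. By Lemma 2(ii),
$$\tau_u(d)=\tau_u^*(d)\ge\tau_u^*(e)\ge\hat\tau_u(e).$$
Everyone assigned at $d$ under $P$ is assigned at $e$ under $\hat P$. For $a$ this holds because she chooses $o$ there, and for the others because $d\ge e$. By (3), $E(d)\le\hat E(e)\le N\bar\omega$. ∎

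### Proposition 1(iii)

*Proof.* Let $B=N\bar\omega$, and let $n_v$ be the number of nodes in the subtree of $v$. Say that a balanced vector $e$ *fits* $v$ if $e_v=c_v$ or $e_{v^+}=c_{v^+}$. Every balanced vector fits every root. We claim that whenever $e$ fits $v$,
$$\tau_v(e)-(N-n_v)B\ \le\ L_v(c)\ \le\ \tau_v(e)+n_vB. \tag{4}$$

**Upper bound.** We use induction from the leaves. First suppose $e_v=c_v$. If $v$ is a leaf, $e\ge c$ gives $L_v(c)\le L_v(e)\le\tau_v(e)+B$. Otherwise $e$ fits every child of $v$, and summing over them gives
$$L_v(c)\le\lambda_v(e)+(n_v-1)B\le\tau_v(e)+n_vB .$$
Some balanced $e$ has $e_v=c_v$, so
$$L_v(c)\le k_v+n_vB. \tag{5}$$
In the remaining case, $e_v>c_v\ge c_{v^+}=e_{v^+}$. Then $v$ binds at $e$, so $\tau_v(e)=k_v$ and (5) applies.

**Lower bound.** We use induction from the roots. First suppose $e_{v^+}=c_{v^+}$. If $v$ is a root, then $c\le e$ and (3) give
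$$\sum_{u\text{ root}}L_u(c)\ge\sum_{u\text{ root}}L_u(e)\ge\sum_{u\text{ root}}\tau_u(e).$$
Subtracting the upper bounds for the other roots proves the claim.

If $v$ is not a root, $e$ fits $v^+$ and every sibling $u$ of $v$. Using $\tau_{v^+}(e)\ge\lambda_{v^+}(e)-B$,
$$
\begin{aligned}
L_v(c)&=L_{v^+}(c)-\sum_uL_u(c)\\
&\ge\lambda_{v^+}(e)-B-(N-n_{v^+})B-\sum_u\big(\tau_u(e)+n_uB\big)\\
&=\tau_v(e)-(N-n_v)B.
\end{aligned}
$$

Some balanced $e$ has $e_{v^+}=c_{v^+}$. If $v$ binds at $c$, it binds at this $e$ too. Hence
$$L_v(c)\ge k_v-(N-n_v)B\quad\text{whenever $v$ binds at $c$.} \tag{6}$$
In the remaining case, $c_v=e_v\ge e_{v^+}>c_{v^+}$. Then $v$ binds at $c$, and (6) applies because $\tau_v(e)\le k_v$.

This proves (4). Since $\Delta=NB$, inequalities (5) and (6) give the result. ∎

### Theorem 1(i)

*Proof.* Take common weights $\omega$, and write $h_j=h(f_j,\omega)$ and $l_j=l(f_j,\omega)$. Evaluating $f_j$ at one applicant of the heaviest type gives $l_j\bar\omega\le\bar f_j$. Hence $l_j\Delta\le N^2\bar f_j$.

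Call $j$ *small* if $\kappa_j/h_j<\Delta$. Delete from every list the options covered by small constraints. Run the lowest balanced cutoff mechanism with targets
$$k_v=\max\Big\{0,\ \min_j\kappa_j/h_j-\Delta\Big\},$$
where $j$ ranges over the constraints at node $v$, and $k_v=\infty$ if there are none. The deleted options do not depend on the reports, so the mechanism is strategy-proof. Its outcome $Y$ is individually rational.

For feasibility, a small constraint has $Y(j)$ empty. Any other constraint $j$, at node $v$, satisfies
$$f_j(Y(j))\le h_jL_v(c)\le h_j(k_v+\Delta)\le\kappa_j .$$

Suppose $a$ prefers an option $o$ to $Y_a$. If a small constraint $j$ covers $o$, then $Y(j)$ is empty and $\kappa_j/\alpha_j<l_j\Delta\le N^2\bar f_j$. So $j$ justifies the refusal with slack $N^2$.

Otherwise $c_o$ exceeds her score. Let $v$ be the highest node with $c_v=c_o$ on the path from $o$ to the root. This node binds, and everyone assigned in its subtree has higher priority than $a$. By Proposition 1(iii), $k_v$ is finite, and the constraint $j$ attaining the minimum in its definition satisfies
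$$f_j(Y(j))\ge l_j(k_v-\Delta)\ge l_j(\kappa_j/h_j-2\Delta)\ge\kappa_j/\alpha_j-2N^2\bar f_j .$$
Finally, $2N^2\le8|M|^2|W|^2$. ∎

### Proposition 2

*Proof.* We use one wait time at each new member state and call these options $x$ and $y$. Priority at $x$ runs through the groups $O_1,O_2,J,I$ in this order. Priority at $y$ runs through $O_2,J$. We consider the following reports.

- Members of $O_1$ append $x$ to their amplifier lists. Members of $O_2$ append $x$ and then $y$.
- Each input reports either the *short* list $(x)$ or the *long* list consisting of $x$ followed by her amplifier list.
- Each member of $J$ reports $(y)$ or $(x,y)$.
- Everyone else keeps her amplifier list.

Throughout, stable means stable with slack $C$. A stable allocation restricts to a stable allocation of the amplifier, in which the inputs present are those who report long lists and do not get $x$. Call an allocation *calm* if some input gets $x$. Stable allocations have two properties.

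(a) *If the allocation is calm, no output gets $y$, and every member of $J$ who lists $x$ gets it.* Otherwise, that person would have justified envy toward an input at $x$.

(b) *If all inputs report long lists and the allocation is not calm, no member of $J$ is assigned.* All inputs are then present in the amplifier, so no output is assigned there. Since $f(O_1)>\kappa_x$, some member of $O_1$ is refused $x$, and only members of $O_1$ can hold it. Since $f(O_2)>\kappa_y$, some member of $O_2$ is then refused $y$, and only members of $O_2$ can hold it.

Suppose that $\varphi$ is stable and strategy-proof.

**Step 1.** Begin with all inputs reporting short lists and all of $J$ reporting $(y)$. Every output is assigned in the amplifier, so only inputs can hold $x$. By the first inequality in (1), nobody is refused $x$. All inputs therefore get it.

Switch the inputs to their long lists one at a time, from lowest to highest priority at $x$. An input who gets $x$ before her switch gets it afterward, by strategy-proofness. Every input of higher priority then gets $x$ too, as there is no justified envy. By induction, the outcome after the last switch is calm.

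**Step 2.** Switch the members of $J$ from $(y)$ to $(x,y)$ one at a time, from highest to lowest priority at $y$. Suppose the outcome is calm just before $a$ switches. By (a), nobody of higher priority than $a$ holds $y$. By the third inequality in (1), an empty constraint cannot justify refusing her. So she gets $y$.

By strategy-proofness, she gets $x$ or $y$ after her switch. By (b), the new outcome is calm.

After the last switch, the outcome is calm and all of $J$ list $x$. By (a), they all get it. This violates feasibility, since $f(J)=f(O_1)>\kappa_x$.

For a random mechanism, the same induction shows that each of these statements holds with probability one. ∎

### Lemma 1

*Proof.* We claim that for every $\omega$ in the unit simplex of $\mathbb R^T$, there are $(f,\alpha)\in\mathcal F$ and $z,z'\in\mathbb R_+^T$ with
$$f(z)<1/\alpha,\qquad f(z')>1,\qquad\omega\cdot(z-z')>0 .$$

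If $\omega_t=0$ for some $t$, take any pair in $\mathcal F$. Let $z'$ be a large multiple of the $t$-th unit vector and $z$ a small positive multiple of $\mathbf 1$.

If $\omega$ is strictly positive, some pair has $h(f,\omega)>\alpha\, l(f,\omega)$. Take $z$ attaining $l$ with $f(z)=1/\alpha$, and $z'$ attaining $h$ with $f(z')=1$. Then $\omega\cdot z=1/(\alpha l)>1/h=\omega\cdot z'$. Shrinking $z$ and enlarging $z'$ slightly proves the claim.

Each choice works on an open set of $\omega$. By compactness, finitely many choices $(f_i,\alpha_i,z_i,z_i')$ satisfy
$$\min_\omega\max_i\ \omega\cdot(z_i-z_i')>0 .$$
By the minimax theorem, there are $\kappa_i\ge0$ such that every coordinate of $\sum_i\kappa_i(z_i-z_i')$ is positive. Discard the indices with $\kappa_i=0$, and set $u_i=\kappa_iz_i$ and $u_i'=\kappa_iz_i'$.

All inequalities are strict, so by continuity we may take these vectors to be rational. Multiplying all vectors and limits by a common denominator gives (2). ∎

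### Theorem 2

*Proof.* Let $\mathcal F$ consist of total burden with tolerance $\alpha$ and head count with tolerance $\beta$. Quotas have scope $W$ and capacities have singleton scopes, so the market is nested.

**Part (i).** Give size $s$ the weight $\min\{s,\beta\underline s\}$. The ratio $h/l$ is at most $\beta$ for head count, and equals $\max\{1,\sigma/\beta\}\le\alpha$ for total burden. Apply Theorem 1(i) with $C=8|M|^2|W|^2$ and limits $\alpha(q_m+C\bar s)$ and $\beta(r_m^w+C)$.

Let $\tilde q_m$ be the larger of $q_m$ and the burden assigned to $m$. Let $\tilde r_m^w$ be the larger of $r_m^w$ and the number assigned to $(m,w)$. These lie in the required ranges, and with them $\hat C_m$ retains all assigned contracts.

If $a$ prefers $(m,w)$ to her assignment, applicants of higher priority exhaust either $\tilde q_m$ or $\tilde r_m^w$. Hence $\hat C_m$ rejects her contract.

Suppose some $a$ were unassigned. As $\sum_wr_m^w\ge n$, no member state could refuse her every wait time on grounds of capacity. Each would therefore carry burden at least $q_m$. This is impossible, since the quotas sum to at least the total burden, including hers.

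**Part (ii).** First consider any profile at which everyone prefers shorter waits at each member state. Let $Y$ be stable for some $(\tilde q,\tilde r)$ in the permitted ranges, and suppose $(m,w)\mathrel{P_a}Y_a$.

Applicant $a$ holds no shorter wait at $m$. So $\hat C_m$ can reject her contract only because applicants of higher priority exhaust $\tilde q_m$ or $\tilde r_m^w$. Since $\hat C_m$ retains all assigned contracts, they are the only users of that constraint. Moreover, the assigned burden is less than $\tilde q_m+\bar s$. Thus $Y$ is stable with slack $C+1$, in the sense of Section 2, for the limits
$$\alpha\big(q_m+(C+1)\bar s\big)\quad\text{and}\quad\beta\big(r_m^w+C+1\big). \tag{7}$$
With these limits, the levels needed to justify a refusal are exactly $q_m$ and $r_m^w$.

Now take member states $m_0,x,y,m_\varnothing$, with a short and a long wait time. Let $I$ consist of $i$ families of size $\bar s$. Let $O_1$, $O_2$ and $J$ consist of applicants of size $\underline s$, with
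$$|O_1|=|J|=\lfloor\beta(i+1)\rfloor+1,\qquad|O_2|=\lfloor\beta\rfloor+1 .$$
Set
$$q_{m_0}=\underline s\,(|O_1|+|O_2|)+1,\qquad r_x^{\rm short}=i+1,\qquad r_y^{\rm short}=1 .$$
Since $\alpha\beta<\sigma$, we can fix $i$ so large that $\alpha q_{m_0}<i\bar s$.

Replace each applicant by $K$ copies and multiply these three numbers by $K$. Make all other quotas exceed the total burden and all other capacities exceed $n$. Choose the long-wait capacities large enough to meet the assumptions of the model. None of these other constraints can support a refusal. So $(m_\varnothing,\text{short})$ is never refused and plays the role of $\varnothing$. Everyone ranks all long waits last.

At $m_0$, give $I$ priority over $O=O_1\cup O_2$, and let both groups list its short wait. The burden of $O$ is below the quota, so all of $O$ is admitted when $I$ is absent. For a small fixed $\varepsilon'>0$ and $C+1\le\varepsilon'K$, the burden of $I$ exceeds the limit in (7). So none of $O$ is admitted when $I$ is present. Thus $m_0$ is an amplifier for slack $C+1$.

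After reducing $\varepsilon'$ if necessary, the short-wait capacities of $x$ and $y$, with the limits in (7), satisfy (1) for head count, tolerance $\beta$ and slack $C+1$. Proposition 2 applies, and $n$ is proportional to $K$. ∎

### Theorem 3

*Proof.* For a linear measure, $h$ and $l$ are attained at unit vectors. Thus $\omega$ is a vector of common weights exactly when
$$\log\omega_{t'}-\log\omega_t\le\log\alpha-\log g(t,t')\qquad\text{for all }t,t'\in T .$$
Summing around a cycle gives $\alpha\ge\alpha^*$.

Conversely, suppose $\alpha\ge\alpha^*$. Give the arc from $t$ to $t'$ the length on the right-hand side. No cycle has negative length, so shortest-path distances from a fixed type are well defined. Taking these distances as $\log\omega_t$ satisfies all the inequalities. The remaining statements follow from Theorem 1. ∎
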